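\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Explicit semi-free circle actions]{Explicit construction of certain 6-dimensional semi-free Hamiltonian $S^1$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider semi-free Hamiltonian circle actions on compact connected symplectic 6-manifolds with $\dim H^2<3$ whose fixed components are points or surfaces. Hui Li listed the possible fixed point data and twist types, and realized them by a gluing which depends on the classification of symplectic forms on $\CP^2$ and on ruled surfaces. We give a short proof of her existence theorem by writing down each example as a projective bundle or a bundle of quadrics. The same formulas realize a borderline case which had been excluded.
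\end{abstract}
\maketitle

\section{Introduction}

Let $S^1$ act on a compact connected symplectic 6-manifold $(M,\omega)$ with moment map $\phi$. Suppose that the action is semi-free, that is, free away from its fixed points, and that every fixed component is a point or a surface. Our sign convention is $i_\xi\omega=-d\phi$, where $\xi$ generates the action. Then $\phi$ is a perfect Morse--Bott function, and the index of a fixed component is twice the number of its negative weights. If the minimum $F_{min}$ or the maximum $F_{max}$ is a surface, we write $b_{min}$ or $b_{max}$ for the first Chern number of its normal bundle. Li introduced two invariants in \cite{L1}.

\begin{definition}
The \textbf{fixed point data} consist of the diffeomorphism types and indices of the fixed components, together with $b_{min}$ if $F_{min}$ is a surface.
\end{definition}

When all fixed components are surfaces, put
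\[
Y=\bigl(M\setminus(F_{min}\cup F_{max})\bigr)/S^1 .
\]
The gradient flow of $\phi$, continued through the index 2 surfaces, identifies the non-extremal reduced spaces with one another \cite[Section 1]{L1}, and identifies $Y$ with the product of any one of them and an interval. Their homology classes are thus compared inside $Y$. Take a small invariant normal 4-disc at a point of $F_{min}$, and let $S_{min}\subset Y$ be the quotient of its boundary, oriented as $\CP^1$. Define $S_{max}$ likewise. These spheres represent the fibers of the reduced spaces next to the two extrema.

\begin{definition}
There is \textbf{no twist} if $[S_{min}]=[S_{max}]$ in $H_2(Y)$. Otherwise there is a \textbf{twist}.
\end{definition}

Write $\Sigma_g$ for a closed connected oriented surface of genus $g$.

\begin{theorem}[Li {\cite[Theorem 1 and Section 2]{L1}}]\label{thm1}
If $\dim H^2(M)<3$, then up to reversing the action, $M$ belongs to one of the following types. Indices of the non-extremal components are in brackets.
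\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|l}
type & $F_{min}$ & non-extremal & $F_{max}$ & \\ \hline
(1) & point & $S^2\,[2]$ & point & \\
(2) & point & $S^2\,[2]$, $S^2\,[2]$ & point & \\
(3) & $S^2$ & $S^2\,[2]$, point $[4]$ & point & $b_{min}$ odd\\
(4) & $S^2$ & none & $S^2$ & $b_{min}=b_{max}=2$, twist\\
(5) & $S^2$ & point $[2]$, point $[4]$ & $S^2$ & $b_{min}=b_{max}=1$\\
(6a) & $\Sigma_g$ & $\Sigma_{g_1}\,[2]$ & $\Sigma_g$ & $b_{min}\in\Z$, no twist\\
(6b) & $S^2$ & $S^2\,[2]$ & $S^2$ & $b_{min}$ even, $b_{max}=0$, twist
\end{tabular}
\end{center}
In type {\upshape(6a)}, $b_{max}=-b_{min}-2(1+g_1-2g)$.
\end{theorem}

Theorem~\ref{thm1} only tells us what to construct; no proof below uses it. Our purpose is to prove

\begin{theorem}\label{thm2}
Types {\upshape(1)--(5)} and {\upshape(6b)} occur, with every value of $b_{min}$ in the table. Given $g,g_1\geq0$ and $b_{min}\in\Z$, type {\upshape(6a)} occurs if and only if $1+g_1-2g\geq 0$.
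\end{theorem}

Existence, with $1+g_1-2g>0$ in type (6a), is the main theorem of \cite{L2}. Theorem 2 and Corollary 1 of that paper (we refer to the arXiv version) also assert that the strict inequality is necessary. This needs a correction, since equality does occur; see Remark~\ref{rem:equal}.

The proof in \cite{L2} builds neighborhoods of the critical levels following Guillemin and Sternberg \cite{GS}. It finds suitable symplectic forms and symplectic surfaces in the reduced spaces, and joins the pieces by the uniqueness theorems of Taubes and of Lalonde and McDuff. Cho, Hwang and Suh \cite{CHS} obtained further examples by that method. Here each manifold is given globally, so that nothing is glued and no four-dimensional symplectic topology is needed. Types (3) and (6b) form a single sequence of $\CP^1$-bundles over $\CP^2$, types (2) and (5) are $\CP^2$-bundles over $\CP^1$, and types (1) and (6a) are given by an equation $uv=q(z)$.

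Several of the examples and all of the tools are known. Our manifolds of types (1) and (4) are those of \cite{L1}, which also contains toric examples of type (3) with $b_{min}=1,3$ and of type (6b) with $b_{min}=2$. Cho \cite{C} realized the monotone semi-free actions on Fano threefolds. The work closest in method is that of Goertsches, Konstantis and Zoller \cite{GKZ}. They obtain Hamiltonian $T^2$-actions with isolated fixed points by projectivizing smooth equivariant rank 2 bundles, which they construct by obstruction theory; see also Lindsay and Panov \cite{LP}. Lemma~\ref{lem:form} is Thurston's argument \cite{Th}, in the tamed form used by Gompf \cite{Go}, applied to Sternberg's coupling form \cite{St}. For positive exponents the bundles of Lemma~\ref{lem:bundle} are Kaneyama's \cite{Ka}; we allow negative exponents by complex conjugation. The norm form of Lemma~\ref{lem:norm} is classical, as is the relation between quadric surface bundles and double covers (see \cite{HT}). Finally, the argument that $1+g_1-2g\geq0$ is necessary comes from \cite{L2}, where the idea is attributed to Auroux.

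\section{Construction of projective bundles}

Let $B$ be a compact connected K\"ahler manifold with a holomorphic Hamiltonian circle action, possibly trivial. Let $E\to B$ be a \emph{smooth} equivariant complex vector bundle, $\pi:\PP(E)\to B$ its bundle of lines, and $\ell$ the tautological line bundle on $\PP(E)$. We write $\chi^k$ for the representation of weight $k$, and $E\chi^k$ for $E\otimes\chi^k$. Pullbacks of bundles are left implicit.

Fix an invariant almost complex structure $J$ on $\PP(E)$ which is standard on the fibers and makes $d\pi$ complex linear. One is obtained by lifting the complex structure of $B$ to an invariant horizontal distribution. If $E$ and its action are holomorphic, we take the natural complex structure.

\begin{lemma}\label{lem:form}
There is an invariant symplectic form $\omega$ on $\PP(E)$ which tames $J$ and for which the action is Hamiltonian.
\end{lemma}

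\begin{proof}
Choose an invariant Hermitian metric and an invariant unitary connection on $E$. On the unit sphere bundle, let $\theta$ be the 1-form which vanishes on horizontal vectors and equals $\sum(x_j\,dy_j-y_j\,dx_j)$ on each sphere. Then $d\theta$ descends to a closed invariant form $\Omega$ on $\PP(E)$ which is a Fubini--Study form on each fiber. The function $\theta(\xi)$ descends too, and $i_\xi\Omega=-d(\theta(\xi))$ by Cartan's formula. So $\omega=\Omega+K\pi^*\omega_B$ has the moment map $\theta(\xi)+K\pi^*\phi_B$ for any constant $K$.

We have $\pi^*\omega_B(X,JX)\geq0$, with equality only for vertical $X$. The unit vectors with $\Omega(X,JX)\leq0$ form a compact set containing no vertical vector. Hence for large $K$ we have $\omega(X,JX)>0$ for all $X\neq0$.
\end{proof}

The conclusion passes to every invariant $J$-complex submanifold. Weights and Chern numbers of normal bundles may be computed with $J$, because the invariant almost complex structures tamed by $\omega$ form a connected set containing the invariant compatible ones.

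\begin{lemma}\label{lem:fixed}
Suppose that the action on $B$ is semi-free, and that over each fixed component $Z\subset B$ we have $E|_Z=E_0\chi^k\oplus E_1\chi^{k+1}$ for some $k$, where $S^1$ acts trivially on $E_0$ and $E_1$ and we allow $E_1=0$. Then the action on $\PP(E)$ is semi-free. The fixed components over $Z$ are $\PP(E_0)$ and $\PP(E_1)$, with normal bundles
\[
\nu_Z\oplus \operatorname{Hom}(\ell,E_1)\chi
\qquad\text{and}\qquad
\nu_Z\oplus \operatorname{Hom}(\ell,E_0)\chi^{-1},
\]
where $\nu_Z$ is the normal bundle of $Z$ in $B$.
\end{lemma}

\begin{proof}
The action is free over the free orbits of $B$, and over $Z$ it is $t[x_0:x_1]=[x_0:tx_1]$. The normal bundles are read off from $T\PP(E)\cong TB\oplus\operatorname{Hom}(\ell,E/\ell)$.
\end{proof}

We will apply this to $B=\CP^r$, $r=1,2$, with the action
\[
t\,[z:w]=[z:tw],\qquad z\in\C^r,\ w\in\C .
\]
The fixed components are the hyperplane $H=\{w=0\}$, with $\nu_H=\OO(1)\chi$, and the point $p=[0:1]$, where all weights are $-1$. Here $\OO(d)$ is the quotient of $S^{2r+1}\times\C$ by $(z,w,\zeta)\sim(\lambda z,\lambda w,\lambda^d\zeta)$, $|\lambda|=1$, with the action $t[z,w,\zeta]=[z,tw,\zeta]$. It has weight $0$ over $H$ and weight $-d$ at $p$.

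\begin{lemma}\label{lem:bundle}
For all $d,e\in\Z$ there is a smooth equivariant rank 2 bundle $E$ on $\CP^2$ with
\[
E|_H\cong\OO(d+e)\oplus\OO(1)\chi,\qquad E_p\cong\chi^{-d}\oplus\chi^{-e}.
\]
\end{lemma}

\begin{proof}
For $a\in\C$, put $a^{(d)}=a^d$ if $d>0$, $a^{(0)}=1$, and $a^{(d)}=\bar a^{\,|d|}$ if $d<0$. The function $\sigma=\bigl(z_0^{(d)},z_1^{(e)},w\bigr)$ on $S^5$ defines an invariant, nowhere vanishing section of $\OO(d)\oplus\OO(e)\oplus\OO(1)\chi$. Set
\[
E=\bigl(\OO(d)\oplus\OO(e)\oplus\OO(1)\chi\bigr)/\C\sigma .
\]
Over $H$, the section $\sigma$ lies in $\OO(d)\oplus\OO(e)$, and the quotient of this sum by $\C\sigma$ is a line bundle of degree $d+e$ and weight $0$. At $p$ we divide $\chi^{-d}\oplus\chi^{-e}\oplus\chi^0$ by a line of weight $0$.
\end{proof}

\section{Construction of quadric bundles}

Now let $B$ be a point or a compact connected Riemann surface, with the trivial action. Let $V$ be a holomorphic vector bundle and $N$ a holomorphic line bundle on $B$. Let $q:V\to N$ be holomorphic and a quadratic form on each fiber. Assume that $q=0$ cuts out transversally a nonempty connected hypersurface $C\subset\PP(V)$. Define
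\[
M_q=\{[u:z:v]\ :\ uv=q(z)\}\subset\PP(\chi^{-1}\oplus V\oplus N\chi),
\]
so that the action is $t[u:z:v]=[t^{-1}u:z:tv]$.

\begin{lemma}\label{lem:quadric}
$M_q$ is a compact connected semi-free Hamiltonian $S^1$-manifold of complex dimension $\dim_\C B+\operatorname{rank}V$. Its minimum and maximum are copies of $B$, with normal bundles $V$ and $V\otimes N^{-1}$. The only other fixed component is $C$, of index 2. If $B$ is a Riemann surface and $\operatorname{rank}V=2$, there is no twist.
\end{lemma}

\begin{proof}
Solving the equation for $v$ identifies the open set $\{u\neq0\}$ of $M_q$ with the total space of $V\chi$. Solving for $u$ identifies $\{v\neq0\}$ with the total space of $(V\otimes N^{-1})\chi^{-1}$. What remains is $\{u=v=0\}=C$, which is fixed. Along $C$, the hypersurface $M_q$ is smooth by transversality, and the directions normal to $C$ are those of $u$ and $v$, with weights $-1$ and $1$. This gives semi-freeness and the fixed components. Lemma~\ref{lem:form} gives the symplectic form and the moment map. Since only one fixed component has index $0$, $M_q$ is connected.

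For the last claim, note that $Y=\{z\neq0\}/S^1$. The Hopf map $(u,v)\mapsto(uv,|v|^2-|u|^2)$ identifies $(\chi^{-1}\oplus\chi)/S^1$ with $\C\times\R$. So, after a choice of Hermitian metrics,
\[
Y\longrightarrow\PP(V)\times\R,\qquad [u:z:v]\longmapsto\Bigl([z],\ \frac{|v|^2-|u|^2}{|z|^2}\Bigr)
\]
is a homeomorphism. By the description of the two open sets, both $S_{min}$ and $S_{max}$ project homeomorphically onto fibers of $\PP(V)\to B$, preserving orientation. They are therefore homologous in $Y$.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $g,g_1\geq0$ and $n\in\Z$, and suppose that $m=1+g_1-2g\geq0$. Then there are $V,N,q$ as above over $B=\Sigma_g$ with
\[
\operatorname{rank}V=2,\qquad \deg V=n,\qquad \deg N=n+m,\qquad C\cong\Sigma_{g_1}.
\]
\end{lemma}

\begin{proof}
Choose a connected double cover $f:\widetilde B\to B$ with $2m$ branch points. This is possible also for $m=0$, because then $g\geq1$. By the Riemann--Hurwitz formula, $\widetilde B$ has genus $2g-1+m=g_1$. Let $\Lambda$ be a holomorphic line bundle of degree $n+m$ on $\widetilde B$, and let $V$ be the rank 2 bundle $f_*\Lambda$. Since $V$ and $\Lambda$ have the same cohomology, Riemann--Roch gives
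\[
\deg V+2(1-g)=n+m+1-g_1,
\]
that is, $\deg V=n$.

We take for $q$ the norm. Over a small disc with coordinate $x$, the cover is $y^2=s(x)$, with $s=1$ or $s=x$, and the covering involution $\tau$ changes the sign of $y$. After trivializing $\Lambda$ over the preimage of the disc, the sections of $V$ are the functions $z=z_0(x)+z_1(x)y$. Put
\[
q(z)=z\cdot\tau^*z=z_0^2-s(x)z_1^2 .
\]
If $\gamma_{ij}$ are the transition functions of $\Lambda$, then the $\gamma_{ij}\cdot\tau^*\gamma_{ij}$ are those of a line bundle $N$ on $B$, and $q$ is a well defined map $V\to N$. As $f^*N=\Lambda\otimes\tau^*\Lambda$, we have $\deg N=\deg\Lambda$.

On the zero set of $q$ in $\PP(V)$ we have $z_1\neq0$, and the equation reads $(z_0/z_1)^2=s(x)$, which is transverse. This zero set is identified with $\widetilde B$ by sending $(x,y)$ to the line $z_0+z_1y=0$, the kernel of the evaluation map $V_x\to\Lambda_{(x,y)}$.
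\end{proof}

\section{Proof of Theorem~\ref{thm2}}

\begin{proof}
Since $\phi$ is perfect, $\dim H^2(M)$ is the number of fixed components of index 2, plus one if the minimum is a surface. So $\dim H^2(M)<3$ holds as soon as the fixed components are those of the table.

\medskip
\emph{Type} (1). Apply Lemma~\ref{lem:quadric} with $B$ a point, $V=\C^3$ and $q=z_0^2+z_1^2+z_2^2$. The conic $C$ is a sphere.

\medskip
\emph{Type} (6a). If $1+g_1-2g\geq0$, apply Lemma~\ref{lem:quadric} to the form of Lemma~\ref{lem:norm}. The fixed surfaces have genera $g,g_1,g$, there is no twist, $b_{min}=n$ is arbitrary, and $b_{max}=n-2\deg N=-n-2m$.

\medskip
\emph{Types} (2) \emph{and} (5). Apply Lemmas~\ref{lem:form} and \ref{lem:fixed} over $\CP^1$, where $H$ and $p$ are points with tangent weights $1$ and $-1$.

The bundle $E=\C\oplus\chi\oplus\OO(1)\chi$ has weights $0,1,1$ at $H$ and $0,1,0$ at $p$. Over $H$ we find an isolated minimum and an index 2 sphere. Over $p$ we find an index 2 sphere and an isolated maximum. So $\PP(E)$ has type (2).

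The bundle $E=\C\oplus\chi\oplus\OO(-1)$ has weights $0,1,0$ at $H$ and $0,1,1$ at $p$. Over $H$ we find a sphere with normal bundle $(\C\oplus\OO(1))\chi$ and an index 4 point. Over $p$ we find an index 2 point and a sphere with normal bundle $(\C\oplus\OO(1))\chi^{-1}$. So $\PP(E)$ has type (5).

\medskip
\emph{Types} (3) \emph{and} (6b). Given $n\in\Z$, choose integers $d,e$ with
\[
d+e=2-n,\qquad |d-e|\leq1,
\]
and let $M=\PP(E)$, with $E$ from Lemma~\ref{lem:bundle}. Lemmas~\ref{lem:form} and \ref{lem:fixed} apply. Over $H$ there are two fixed spheres, with normal bundles
\[
\OO(1)\chi\oplus\OO(n-1)\chi\qquad\text{and}\qquad\OO(1)\chi\oplus\OO(1-n)\chi^{-1}.
\]
The first is the minimum, with $b_{min}=n$, and the second has index 2.

If $n$ is odd, then $|d-e|=1$. Over $p$ there are two fixed points, with weights $(-1,-1,1)$ and $(-1,-1,-1)$. This is type (3).

If $n$ is even, then $d=e$. The whole fiber over $p$ is fixed, with normal bundle $\chi^{-1}\oplus\chi^{-1}$, so it is the maximum and $b_{max}=0$. To see the twist, compose $\pi$ with the projection $[z:w]\mapsto[z]$ from $p$. This gives a map
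\[
\rho:(M\setminus F_{max})/S^1\longrightarrow\CP^1 .
\]
The sphere $S_{min}$ contracts to a point in the domain of $\rho$, so $\rho$ has degree $0$ on it. On the other hand, $\pi$ maps a normal disc of $F_{max}$ equivariantly and diffeomorphically onto a ball around $p$, so $\rho$ has degree $1$ on $S_{max}$. The two spheres are not homologous in $Y$, and $M$ has type (6b).

\medskip
\emph{Type} (4). Take $\CP^3$ with $t[z:w]=[z:tw]$, where $z,w\in\C^2$. The fixed set consists of two lines, each with normal bundle of degree 2. Again $\rho=[z]$ has degree $0$ on $S_{min}$ and degree $1$ on $S_{max}$, so there is a twist.

\medskip
Replacing $t$ by $t^{-1}$ gives the reversed types. This completes the proof of existence.

It remains to show that $1+g_1-2g\geq0$ for every manifold of type (6a). We may assume $g\geq1$. Identify the non-extremal reduced spaces with the one next to the minimum, an $S^2$-bundle over $\Sigma_g$ with fiber class $S=[S_{min}]=[S_{max}]$. Let $e_-$ and $e_+$ be the Euler classes of the circle bundles $\phi^{-1}(a)\to\phi^{-1}(a)/S^1$ for $a$ below and above the index 2 surface $C$. By the wall-crossing formula of \cite[Section 13]{GS}, $e_+-e_-$ is Poincar\'e dual to the image of $C$ in the reduced space. Over $S_{min}$ the circle bundle is the Hopf bundle, and over $S_{max}$ it is the inverse of the Hopf bundle. Thus $e_-(S)=-1$, $e_+(S)=1$ and $C\cdot S=2$, so the projection $C\to\Sigma_g$ has degree 2. Kneser's theorem \cite{Kn} states that a continuous map $\Sigma_{g_1}\to\Sigma_g$ of degree $k\neq0$, with $g\geq1$, can exist only if $g_1-1\geq|k|(g-1)$. For $k=2$ this is the required inequality.
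\end{proof}

\begin{remark}\label{rem:equal}
One example with $1+g_1-2g=0$ can be checked at a glance. Let $C\to\Sigma_g$ be a connected unramified double cover, and let $\Z_2$ act on $C\times\CP^1\times\CP^1$ by the covering involution and by exchanging the two spheres. The quotient is K\"ahler. Rotating both spheres at unit speed gives a semi-free Hamiltonian action on it, with fixed surfaces $\Sigma_g$, $C$, $\Sigma_g$, and $C$ has genus $2g-1$.

The exclusion of this example in \cite{L2} rests on the claim that a symplectic surface in $\Sigma_g\times S^2$ in the class $2[\Sigma_g\times\mathrm{pt}]$ is disconnected. However, let $\Z_2$ act on $\CP^1$ by $\zeta\mapsto-\zeta$. Then the K\"ahler surface $(C\times\CP^1)/\Z_2$ is a smoothly trivial sphere bundle over $\Sigma_g$, and $(C\times\{\pm1\})/\Z_2\cong C$ is a connected complex curve in that class.
\end{remark}

\begin{remark}
The order of the non-extremal critical levels is not part of the fixed point data, but it is easy to vary. Our manifold of type (5) lies in $\CP^1\times\CP^3$, because $\OO(-1)\subset\C\oplus\chi$. Restrict to it the sum of $\alpha$ and $\beta$ times the Fubini--Study forms of the factors, where $\alpha,\beta>0$. Up to a common scale, the index 2 point and the index 4 point then lie at heights $\alpha$ and $\beta$ above the minimum. So both orders occur, as does a common level. The same holds for $\CP^1\times\CP^2$, which has type (3) with $b_{min}=1$. By \cite{L1}, this is the only value of $b_{min}$ in type (3) for which the index 4 point can come first.
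\end{remark}

\end{document}
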